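# Morley's theorem for classes of modules, and the optimal categoricity threshold for deconstructible classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove in ZFC that an abstract elementary class of modules closed under direct powers is categorical in one cardinal above its Löwenheim–Skolem number if and only if it is categorical in all of them. For $\kappa^+$-deconstructible classes, categoricity in any one cardinal above $\kappa$ implies categoricity in a tail. The tail starts at $\kappa^+$ if $\kappa\le\aleph_1$ and, under $V=L$, if $\kappa$ is any successor cardinal. It can start as late as $(2^\kappa)^+$ if $\kappa$ is weakly compact, or if $\kappa=\aleph_2$ and the Proper Forcing Axiom holds. We also answer two questions of Trlifaj.

## 1. Introduction

Throughout, $R$ is a ring and $\kappa\ge |R|+\aleph_0$. Modules are right $R$-modules, and a module is *small* if it has cardinality at most $\kappa$.

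A *direct power* of $X$ is a direct sum $X^{(I)}$, and $\operatorname{Add}X$ is the class of direct summands of direct powers of $X$. We write $\operatorname{Filt}\mathcal C$ for the class of transfinite extensions of members of $\mathcal C$. A class is *$\kappa^+$-deconstructible* if it equals $\operatorname{Filt}\mathcal C$ for a set $\mathcal C$ of small modules. A class is *$\lambda$-categorical* if it has exactly one member of cardinality $\lambda$ up to isomorphism.

A module $M$ is a *strong splitter* if $\operatorname{Ext}^1(M,M^{(I)})=0$ for all $I$. For small $M$ it suffices to check $I=\kappa$ [T, Lemma 2.2].

### Previous results

Trlifaj [T] proved that a deconstructible class categorical in a sufficiently large cardinal is categorical in a tail. Šaroch and Trlifaj [ŠT] obtained the best known bound: a $\kappa^+$-deconstructible class categorical in some $\lambda\ge(2^\kappa)^+$ is categorical in all $\lambda\ge(2^\kappa)^+$. For classes $\operatorname{Add}M$ with $M$ small, Zhang [Z] transfers categoricity from any $\lambda\geq\kappa$ to all cardinals above $2^\kappa$.

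For abstract elementary classes (AECs) of modules, transfer between all cardinals above the Löwenheim–Skolem number is known in particular cases. These include the AECs of roots of Ext [T] and the flat and absolutely pure modules [M]. For arbitrary AECs, two recent preprints announce the eventual categoricity conjecture [O2] and the failure under CH of Shelah's proposed threshold $\beth_{(2^{\mathrm{LS}})^+}$ [O1]. We use neither.

### New results

**Theorem A.** Let $(\mathcal K,\preceq)$ be an AEC of modules with Löwenheim–Skolem number $\kappa$. Suppose that $\mathcal K$ is closed under direct powers and contains a nonzero module. The following are equivalent.

1. $\mathcal K$ is categorical in some $\lambda>\kappa$.
2. $\mathcal K$ is categorical in every $\lambda>\kappa$.
3. All members of $\mathcal K$ are direct powers of a single small module with local endomorphism ring.

We do not assume amalgamation, tameness, closure under extensions, or any relation between $\preceq$ and purity or direct summands.

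**Theorem B.** Let $\mathcal D=\operatorname{Filt}\mathcal C$, where $\mathcal C$ is a nonempty set of pairwise non-isomorphic nonzero small modules. The following are equivalent.

1. $\mathcal D$ is categorical in some $\lambda>\kappa$.
2. The members of $\mathcal C$ are strong splitters, and $\operatorname{Add}C=\operatorname{Add}C'$ for all $C,C'\in\mathcal C$.
3. There is a cardinal $\lambda(\mathcal D)$ with $\kappa^+\le\lambda(\mathcal D)\le(\kappa+|\mathcal C|)^+\le(2^\kappa)^+$ such that, for $\mu>\kappa$, the class $\mathcal D$ is $\mu$-categorical if and only if $\mu\ge\lambda(\mathcal D)$.

This lowers the hypothesis of [ŠT] from $\lambda>2^\kappa$ to $\lambda>\kappa$. Section 7 shows that $\lambda=\kappa$ does not suffice, and answers both questions at the end of [T]. The next two theorems concern the value of $\lambda(\mathcal D)$.

**Theorem C.** Let $\mathcal D$ satisfy the conditions of Theorem B. Then $\lambda(\mathcal D)=\kappa^+$ in each of the following cases.

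- (a) $\mathcal D$ contains a nonzero module with at most $\aleph_1$ generators. This is automatic if $\kappa\le\aleph_1$.
- (b) $\kappa=\mu^+=2^\mu$ and $\square_\mu$ holds.

**Theorem D.** Suppose that $\kappa$ is weakly compact, or that PFA holds and $\kappa^{\aleph_1}=\kappa$. For every cardinal $\nu$ with $\kappa\le\nu\le2^\kappa$ there is a $\kappa^+$-deconstructible class $\mathcal D$, over a commutative ring of cardinality $\kappa$, with $\lambda(\mathcal D)=\nu^+$.

Thus the exact analogue of Morley's theorem for $\kappa^+$-deconstructible classes holds in ZFC for $\kappa=\aleph_0$ and $\kappa=\aleph_1$. For $\kappa=\aleph_2$ it holds in $L$ and fails under PFA, which implies $2^{\aleph_1}=\aleph_2$. It is therefore independent of ZFC, relative to the consistency of a supercompact cardinal. We do not know whether ZFC alone proves that it fails for some $\kappa$.

## 2. Ladder modules

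We begin with three standard facts.

**Lemma 2.1.** Let $U$ be small.

- (a) If $X\in\operatorname{Add}U$ and $\mu\ge|X|+\kappa$, then $X$ is a summand of $U^{(\mu)}$, and $X\oplus U^{(\mu)}\cong U^{(\mu)}$.
- (b) If $X\in\operatorname{Add}U$ is the union of a continuous chain $(X_\alpha)_{\alpha<\kappa^+}$ of small submodules, then $X_\alpha$ is a summand of $X$ for club many $\alpha$.
- (c) If a class is closed under direct powers and is $\lambda$-categorical, then $\operatorname{Add}X=\operatorname{Add}Y$ for any nonzero members $X,Y$ of cardinality at most $\lambda$.

*Proof.* Part (a) follows by counting supports and applying Eilenberg's swindle. For (b), regard $X$ as a summand of $U^{(\kappa^+)}$, with projection $\pi$. For club many $\alpha$ we have $\pi(U^{(\alpha)})\subseteq X_\alpha\subseteq U^{(\alpha)}$, and then $X_\alpha$ is a retract of $U^{(\kappa^+)}$. For (c), use $X^{(\lambda)}\cong Y^{(\lambda)}$. ∎

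The following construction is a variant of the ladder-system constructions of [EM].

Let $\sigma\le\kappa$ be an infinite cardinal. Let $E$ be the set of suprema of strictly increasing $\sigma$-sequences in $\kappa^+$. It is stationary. For each $\delta\in E$ fix such a sequence $\eta_\delta$ with supremum $\delta$. The ranges of two distinct $\eta_\delta$ meet in fewer than $\sigma$ points.

A *$\sigma$-pair* is an inclusion $N=U^{(\sigma)}\subseteq F$ of small modules such that $U^{(T)}$ is a summand of $F$ whenever $T\subseteq\sigma$ and $|T|<\sigma$.

Suppose we are given a $\sigma$-pair, a small module $B$, and maps $g_\delta:N\to B$ for $\delta\in E$. Let $\iota_\delta:N\to U^{(\kappa^+)}$ be the embedding induced by $\eta_\delta$. The *ladder module* $L$ is obtained from $B\oplus U^{(\kappa^+)}$ by attaching, by pushout, a copy $F_\delta$ of $F$ along $g_\delta+\iota_\delta$ for each $\delta\in E$. There is an exact sequence
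$$0\to B\oplus U^{(\kappa^+)}\to L\to (F/N)^{(E)}\to0. \tag{1}$$

The same construction can be performed with any subset of $E$ and any set of coordinates containing the corresponding ladders. Comparing the sequences (1) shows that the result embeds in $L$.

For $\alpha\le\kappa^+$, let $L_\alpha$ be generated by $B$, $U^{(\alpha)}$ and the $F_\gamma$ with $\gamma<\alpha$. These submodules form a continuous chain, they are small for $\alpha<\kappa^+$, and $L_\alpha$ depends only on the $g_\gamma$ with $\gamma<\alpha$.

**Lemma 2.2.** Let $M$ be small.

- (a) If $U,F,B\in\operatorname{Add}M$, then each $L_\alpha$, $\alpha\le\kappa^+$, is the union of a directed family of small modules in $\operatorname{Add}M$, with least member $B$, in which all inclusions split.
- (b) Suppose that $B=0$, that $N$ is not a summand of $F$, and that each coordinate projection $N\to U^{(T)}$ with $|T|<\sigma$ extends to $F$. Then $L\notin\operatorname{Add}M$.

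*Proof.* (a) For finite $S\subseteq\alpha$, put $Z(S)=S\cup\bigcup_{\delta\in S\cap E}\operatorname{ran}\eta_\delta$. Let $L(S)$ be generated by $B$, $U^{(Z(S))}$ and the $F_\delta$ with $\delta\in S\cap E$.

Consider adding a new point $\delta$ to $S$. First adjoin the $\delta$-th copy of $U$. This either changes nothing or adds a direct summand $U$.

If $\delta\in E$, we must also adjoin $F_\delta$ and its ladder. The set $T=\{t:\eta_\delta(t)\in Z(S)\}$ has cardinality less than $\sigma$. The attaching relations for $t\notin T$ merely eliminate the new copies of $U$. This step is therefore a pushout of the split inclusion $U^{(T)}\subseteq F$, and it adds a direct summand $F/U^{(T)}$. So the $L(S)$ form the required family.

(b) For $\delta\in E$, let $r:U^{(\delta)}\to N$ be the coordinate projection with $r\iota_\delta=1_N$. For $\gamma\in E\cap\delta$, the map $r\iota_\gamma$ factors through a projection $N\to U^{(T)}$ with $|T|<\sigma$, so it extends to $F$. Hence $r$ extends to $L_\delta$.

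If $L_\delta$ were a summand of $L$, the composite $F_\delta\to L\to L_\delta\to N$ would split $N\subseteq F$. Thus no $L_\delta$ with $\delta\in E$ is a summand, and Lemma 2.1(b) applies. ∎

## 3. Proof of Theorem A

We use the following special case of the theory of perfect decompositions [AS, Theorems 1.1 and 1.4], which builds on work of Harada.

**Fact 3.1.** Suppose that $\operatorname{End}X$ is local and that, for every $x\in X$ and every sequence $f_0,f_1,\dots$ of non-units of $\operatorname{End}X$, some $f_n\cdots f_0(x)$ is zero. Then $\operatorname{Add}X$ is closed under direct limits and consists of the direct powers of $X$.

### 3.1. An algebraic criterion

The next proposition is related to the results of [GG] on large direct powers. We need a version involving only small modules. The proof adapts Bass's telescope argument and Enochs' construction of covers.

**Proposition 3.2.** Let $M\cong M^{(\kappa)}$ be small and nonzero. Suppose that the union of every chain of summands of $M$ is a summand. Then $M$ has a summand $X$ satisfying the hypotheses of Fact 3.1.

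*Proof.* Let $\mathcal A$ be the class of small modules in $\operatorname{Add}M$. Its members are summands of $M$, so they inherit the hypothesis on chains. A *short system* is a direct system indexed by a limit ordinal $\delta<\kappa^+$.

**(i)** *If $(Y_\alpha)$ is a short system in $\mathcal A$ with limit $Y$, then $\bigoplus Y_\alpha\to Y$ splits. In particular, $Y\in\mathcal A$.*

Indeed, its kernel is the union of the chain of summands $K_\beta=\ker(\bigoplus_{\alpha\le\beta}Y_\alpha\to Y_\beta)$.

**(ii)** *In this situation, let $a_0\in Y_0$ have images $a_\alpha\in Y_\alpha$ and $a\in Y$. Then for some $\beta$ there is a map $Y\to Y_\beta$ sending $a$ to $a_\beta$.*

Let $s$ be a section as in (i), and choose $\beta$ with $s(a)-a_0\in K_\beta$. Compose $s$ with the map to $Y_\beta$ that is canonical on the summands indexed by $\alpha\le\beta$ and zero on the others.

In particular, if $\delta=\omega$, then for some $n$ there is a map $Y_{n+1}\to Y_n$ sending $a_{n+1}$ to $a_n$.

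**(iii)** *Let $V\subseteq Z\in\mathcal A$. If each element of $V$ is fixed by some map $Z\to V$, then $V$ is a summand of $Z$.*

Let $p:Z\to Z/V$ be the quotient map. Consider the category of maps $q:Y\to Z/V$, with $Y\in\mathcal A$, that factor through $p$. Morphisms are maps over $Z/V$. By (i), this category is closed under limits of short systems.

Any $a\in\ker q$ is killed by a morphism: write $q=pr$, choose $g:Z\to V$ fixing $r(a)$, and take $(1-g)r$. Iterating along an enumeration of $V$, and taking limits at limit stages, gives a morphism $u:(Z,p)\to(Y,q)$ with $u(V)=0$. If $q=pr$, then $ru$ induces a section of $p$. This proves (iii).

Fix $0\ne m\in M$. By Zorn's lemma, there is a summand $Z$ maximal subject to $m\notin Z$. Write $M=Z\oplus X$. Then $X$ is indecomposable, because a nontrivial decomposition $X=X_1\oplus X_2$ would give $m\in(Z\oplus X_1)\cap(Z\oplus X_2)=Z$.

**(iv)** *An endomorphism of $X$ that fixes a nonzero element $x$ is invertible.*

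Let $\mathcal P$ be the category of pointed modules $(Y,y)$, with $Y\in\mathcal A$, that admit pointed maps both to and from $(X,x)$. By (i) and (ii), it is closed under limits of short systems.

Call $a\in Y$ *stable* if, for every morphism $h:(Y,y)\to(Y',y')$ in $\mathcal P$, some homomorphism $Y'\to Y$ sends $h(a)$ to $a$. Morphisms send stable elements to stable elements. Every element has a stable image under some morphism, since otherwise we could build an $\omega$-sequence contradicting (ii).

A short system therefore makes all elements of a given object stable. Repeating this $\omega$ times gives an object $(Y,y)$ all of whose elements are stable. Every morphism out of it is injective, and splits by (iii). Since $X$ is indecomposable and $y\neq0$, we obtain $(Y,y)\cong(X,x)$. So every pointed endomorphism of $(X,x)$ is a split monomorphism, hence invertible. This proves (iv).

Put $\Sigma=\operatorname{End}X$. By (ii), $X$ has no infinite strictly descending chain of cyclic $\Sigma$-submodules. Choose $x$ with $\Sigma x$ simple, and let $f\in\Sigma$. If $fx=0$, then $1-f$ is invertible by (iv). Otherwise $gfx=x$ for some $g\in\Sigma$. Then $gf$ is invertible, so $f$ is a split monomorphism and hence invertible. Thus $\Sigma$ is local.

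Finally, let $x_{n+1}=f_nx_n$, where the $f_n$ are non-units. By (ii), $gf_nx_n=x_n$ for some $n$ and $g$. As $1-gf_n$ is invertible, $x_n=0$. ∎

### 3.2. The categoricity argument

In Theorem A, the implications (3)⇒(2)⇒(1) are clear. Assume (1). We use the standard fact that the union of a $\preceq$-directed family in an AEC belongs to the class and is a $\preceq$-extension of each member.

Choose a nonzero small $M_0\in\mathcal K$ and put $M=M_0^{(\kappa)}$. Let $\mathcal A$ be the class of small modules in $\operatorname{Add}M$. By Lemma 2.1, $A\oplus M\cong M$ for all $A\in\mathcal A$, and
$$\operatorname{Add}Y=\operatorname{Add}M\quad\text{whenever }0\ne Y\in\mathcal K,\ |Y|\le\kappa^+. \tag{2}$$

**Step 1: an auxiliary order.** Every subset of $\kappa^+$ of size at most $\kappa$ is contained in a set $S$ of size at most $\kappa$ with $M^{(S)}\preceq M^{(\kappa^+)}$. To see this, alternate $\omega$ times between taking a small strong submodule and taking its support, and use coherence and the union axioms.

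Take two nonempty such sets $S\subsetneq S'$. Coherence gives $M^{(S)}\preceq M^{(S')}$, so $M\oplus0\preceq M\oplus M$.

For $A\subseteq B$ in $\mathcal A$, write $A\trianglelefteq B$ if $A\oplus M\preceq B\oplus M$. This is a partial order with the following properties.

- **(F1)** Split inclusions in $\mathcal A$ satisfy $\trianglelefteq$. Indeed, $A\oplus M$ and $B\oplus M$ both have complements isomorphic to $M$ in $B\oplus M\oplus M$, so coherence applies.
- **(F2)** If $A\trianglelefteq B$ and $A\cong B\cong M$, then $A\preceq B$. Indeed, $A\preceq A\oplus M\preceq B\oplus M$ and $B\preceq B\oplus M$.
- **(F3)** If $Y$ is the union of a $\trianglelefteq$-directed family, then $Y\oplus M\in\mathcal K$. If $|Y|\le\kappa^+$, then $Y\in\operatorname{Add}M$ by (2). If $Y$ is small, then $Y$ is a $\trianglelefteq$-extension of each member.

**Step 2: some nonzero $A\in\mathcal A\cap\mathcal K$ is a summand of all its $\trianglelefteq$-extensions.**

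Suppose not. We build a continuous $\trianglelefteq$-chain $(A_\alpha)_{\alpha<\kappa^+}$ in $\mathcal A\cap\mathcal K$, with $A_0=M$, such that $A_\alpha$ is never a summand of $A_{\alpha+1}$. By adding a copy of $M$ at successor stages, we arrange that $A_{\alpha+1}\cong M$. At a limit stage, the earlier successor terms form a $\preceq$-chain by (F2), so the union is in $\mathcal K$. By (F3), it is in $\mathcal A$ and continues the $\trianglelefteq$-chain.

The union of the whole chain lies in $\operatorname{Add}M$ by (F3). This contradicts Lemma 2.1(b). Fix such an $A$.

**Step 3: the union of every chain of summands of $M$ is a summand.**

Suppose not, and take a strictly increasing well-ordered counterexample of least length $\theta$. Then $\theta\le\kappa$ is an infinite regular cardinal. The union has the form $\bigoplus_{\alpha<\theta}Q_\alpha$, where each proper initial subsum is a summand of $M$. Homogenizing as in [Š], put
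$$N=\bigoplus_{\alpha<\theta}(Q_\alpha\oplus M)\cong M^{(\theta)},\qquad F=M\oplus M^{(\theta)}.$$
Then $N\subseteq F$ is a non-split $\theta$-pair in $\mathcal A$. Call a module $Y$ *good* if every map $N\to Y$ extends to $F$. Goodness passes to summands and finite direct sums, and $N$ is not good.

*Claim.* Let $B\in\mathcal A$ and $f:N\to B$. There is $C\in\mathcal A$ with $B\trianglelefteq C$ such that $f$ extends to a map $F\to C$, and every map from $B$ to a good module extends to $C$.

To prove the claim, build a ladder module $L$ from $N\subseteq F$ and $B$. Recursively choose $g_\delta\in\{0,f\}$ so that $g_\delta+\iota_\delta:N\to L_\delta$ does not extend to a map $F\to L_\delta$. If there is no such choice, put $g_\delta=0$.

By Lemma 2.2(a), (F1) and (F3), we have $L\in\operatorname{Add}M$, and $B\trianglelefteq L_\delta$ for all $\delta<\kappa^+$. By Lemma 2.1(b), some $L_\delta$ with $\delta\in E$ is a summand of $L$. For this $\delta$, the map $g_\delta+\iota_\delta$ does extend to $F\to L_\delta$. By our rule, both $\iota_\delta$ and $f+\iota_\delta$ extend, and hence so does their difference $f$.

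Put $C=L_\delta$. A map from $B$ to a good module extends by zero on $M^{(\delta)}$, and then extends over each $F_\gamma$ by goodness. The claim follows.

The claim with $B=A$, together with Step 2, shows that $A$ is good. By (2) and Lemma 2.1(a), $N$ is a summand of $A^{(\kappa)}$, so $A^{(\kappa)}$ is not good. Let $\sigma\le\kappa$ be the least cardinal such that $A^{(\sigma)}$ is not good. It is infinite.

Apply the claim to a map $f:N\to A^{(\sigma)}$ that does not extend to $F$. The resulting inclusion $A^{(\sigma)}\subseteq C$ does not split. However, every projection $A^{(\sigma)}\to A^{(T)}$ with $|T|<\sigma$ extends to $C$, because $A^{(T)}$ is good. In particular, this inclusion is a $\sigma$-pair.

Its ladder module, with $B=0$, lies in $\operatorname{Add}M$ by Lemma 2.2(a), (F1) and (F3). This contradicts Lemma 2.2(b).

**Step 4: conclusion.** Let $X$ be the summand of $M$ given by Proposition 3.2. By (F1) and (F3), $M\oplus X^{(\lambda)}\in\mathcal K$. Categoricity gives $M\oplus X^{(\lambda)}\cong M^{(\lambda)}$.

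The first summand $M$ is mapped into a subsum with at most $\kappa$ coordinates. Factoring it out shows that $M$ is a summand of $X^{(\lambda)}$. Hence $\operatorname{Add}M=\operatorname{Add}X$.

Every member of $\mathcal K$ is the directed union of its small strong submodules, and these lie in $\operatorname{Add}X$ by (2). By Fact 3.1, every member of $\mathcal K$ is a direct power of $X$. This proves Theorem A. ∎

## 4. Proof of Theorem B

The implication (3)⇒(1) is trivial.

**(1)⇒(2).** Fix $M\in\mathcal C$. By Lemma 2.1(c), $\operatorname{Add}Y=\operatorname{Add}M$ for every nonzero $Y\in\mathcal D$ of size at most $\kappa^+$. It remains to show that $M$ is a strong splitter. This was known for regular $\lambda$ [T, Theorem 2.12] and for $\lambda>2^\kappa$ [ŠT]. The following argument covers every $\lambda>\kappa$.

There is a nonzero small $A\in\mathcal D$ with $\operatorname{Ext}^1(M,A)=0$. Otherwise, successive non-split extensions with quotient $M$ would give a continuous chain of length $\kappa^+$ in $\mathcal D$, contradicting Lemma 2.1(b).

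Suppose that $\operatorname{Ext}^1(M,A^{(\sigma)})\ne0$ for some $\sigma\le\kappa$, and take $\sigma$ least. Then $\sigma$ is infinite. Choose a non-split sequence
$$0\to A^{(\sigma)}\to F\to M\to0.$$
By minimality, each projection $A^{(\sigma)}\to A^{(T)}$ with $|T|<\sigma$ extends to $F$. By the exact sequence (1) of Section 2, the associated ladder module with $B=0$ belongs to $\mathcal D$, and hence to $\operatorname{Add}M$. This contradicts Lemma 2.2(b).

So $\operatorname{Ext}^1(M,A^{(\kappa)})=0$. Since $M^{(\kappa)}$ is a summand of $A^{(\kappa)}$, the module $M$ is a strong splitter.

**(2)⇒(3).** This part follows the arguments of [T], [ŠT] and [Z]. Fix $M\in\mathcal C$. All extensions between members of $\operatorname{Add}M$ split. By induction along filtrations, $\mathcal D$ consists of the direct sums of members of $\mathcal C$.

Let $\lambda(\mathcal D)$ be the least $\mu>\kappa$ such that $M$ is a summand of every direct sum of $\mu$ members of $\mathcal C$, with repetitions allowed. In a sum of $(\kappa+|\mathcal C|)^+$ members, some member occurs at least $\kappa$ times. Lemma 2.1(a) therefore gives $\lambda(\mathcal D)\le(\kappa+|\mathcal C|)^+$.

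Let $Y\in\mathcal D$ have cardinality $\mu\ge\lambda(\mathcal D)$. It is a sum of $\mu$ members of $\mathcal C$. Partition these into $\mu$ blocks of size $\lambda(\mathcal D)$. This shows that $M^{(\mu)}$ is a summand of $Y$, so $Y\cong M^{(\mu)}$ by Lemma 2.1(a).

Conversely, if $\mathcal D$ is $\mu$-categorical and $\mu>\kappa$, then every sum of $\mu$ members of $\mathcal C$ is isomorphic to $M^{(\mu)}$. Hence $\mu\ge\lambda(\mathcal D)$. ∎

## 5. Proof of Theorem C

In case (a), some $M\in\mathcal C$ has at most $\aleph_1$ generators, because members of $\mathcal D$ are direct sums of members of $\mathcal C$. Put $(\rho,\tau)=(\omega_1,\omega)$. In case (b), take any $M\in\mathcal C$ and put $\rho=\tau=\kappa$. In both cases $\kappa^{<\tau}=\kappa$.

Let $Y=\bigoplus_{i<\kappa^+}C_i$ with $C_i\in\mathcal C$. By Section 4, we must show that $M$ is a summand of $Y$. We first construct a map $Y\to M$ with local sections, and then use the vanishing of Ext to glue them.

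**Lemma 5.1.** There is $p:Y\to M$ such that, for every $S\subseteq M$ with $|S|<\tau$, some $s:M\to Y$ satisfies $ps(x)=x$ for all $x\in S$.

*Proof.* Realize each $C_i$ as a summand of $W=M^{(\kappa)}$, with projection $e_i$. Call a subset of $W$ of size less than $\tau$ *rare* if it lies in $C_i$ for at most $\kappa$ indices $i$. There are at most $\kappa$ rare sets, so some $C_*=C_{i_*}$ contains none.

Since $M$ is a summand of $C_*^{(\kappa)}$, there are maps $f_j:M\to C_*$ and $g_j:W\to M$, for $j<\kappa$, such that each $x\in M$ is killed by all but finitely many $f_j$ and satisfies $x=\sum_jg_jf_j(x)$.

For the at most $\kappa$ pairs $(S,j)$, choose pairwise distinct indices $i(S,j)$ with $f_j(S)\subseteq C_{i(S,j)}$. Let $p$ be $g_j$ on $C_{i(S,j)}$ and zero on the remaining summands. For a given $S$, take $s(x)=(e_{i(S,j)}f_j(x))_{j<\kappa}$. ∎

For a limit ordinal $\delta<\rho$, let $P_\delta$ be the set of bounded subsets of $\delta$ of size less than $\tau$. "Almost all" means all but finitely many.

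**Lemma 5.2.** Every stationary set of limit ordinals below $\rho$ has a stationary subset $E$ for which there are sets $a(\delta,\beta)\in P_\delta$, for $\delta\in E$ and $\delta<\beta<\rho$, satisfying:

1. if $\xi<\beta$, then $\xi\in a(\delta,\beta)$ for almost all $\delta\in E\cap(\xi,\beta)$;
2. if $\alpha<\beta$, then $a(\delta,\alpha)=a(\delta,\beta)$ for almost all $\delta\in E\cap\alpha$.

*Proof.* *Case (a).* There are injections $j_\beta:\beta\to\omega$, for $\beta<\omega_1$, any two of which agree almost everywhere on their common domain [K, proof of Theorem II.5.9]. Keep the given stationary set, and put
$$a(\delta,\beta)=\{\xi<\delta:j_\beta(\xi)<j_\beta(\delta)\}.$$
Condition 1 follows from injectivity. The equality in condition 2 holds whenever $j_\alpha(\delta)=j_\beta(\delta)$ exceeds all values of the two functions at their finitely many points of disagreement.

*Case (b).* We use Todorcevic's walks [To]. Take a $\square_\mu$-sequence: for limit $\beta<\kappa$, the set $c_\beta$ is club in $\beta$ of order type at most $\mu$, and $c_\alpha=c_\beta\cap\alpha$ at its limit points $\alpha<\beta$.

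Pass to a stationary subset $E$ on which the order type of $c_\delta$ has a constant value $\zeta$. Delete the first $\zeta+1$ points from each $c_\beta$ of order type greater than $\zeta$. The sequence remains coherent, and no limit point $\alpha<\beta$ of $c_\beta$ now lies in $E$. Put $c_{\beta+1}=\{\beta\}$.

For $\delta\in E$, define $\ell(\delta,\delta)=0$ and, recursively for $\beta>\delta$,
$$\ell(\delta,\beta)=\max\{\sup(c_\beta\cap\delta),\ \ell(\delta,\min(c_\beta\setminus\delta))\}.$$
Then $\ell(\delta,\beta)<\delta$. Put $a(\delta,\beta)=\{\xi:\xi\le\ell(\delta,\beta)\}$.

We prove condition 1 by induction on $\beta$. Let $\beta'=\min(c_\beta\setminus\xi)<\beta$. If $\xi<\delta<\beta$ and $\ell(\delta,\beta)<\xi$, then $c_\beta\cap[\xi,\delta)=\emptyset$. Hence $\delta\le\beta'$ and $\ell(\delta,\beta')<\xi$. By induction, there are only finitely many such $\delta$.

We prove condition 2 by induction on $\beta$ and, for fixed $\beta$, on $\alpha>0$. If $\alpha$ is a limit point of $c_\beta$, coherence gives $\ell(\delta,\alpha)=\ell(\delta,\beta)$ for all $\delta\in E\cap\alpha$.

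Otherwise, put $\varepsilon=\sup(c_\beta\cap\alpha)<\alpha$ and $\beta'=\min(c_\beta\setminus\alpha)$. For $\delta\in E\cap(\varepsilon,\alpha)$ we have $\ell(\delta,\beta)=\max\{\varepsilon,\ell(\delta,\beta')\}$. By condition 1, this almost always equals $\ell(\delta,\beta')$, which by induction almost always equals $\ell(\delta,\alpha)$. On $E\cap\varepsilon$, both $\ell(\cdot,\alpha)$ and $\ell(\cdot,\beta)$ agree almost everywhere with $\ell(\cdot,\varepsilon)$, again by induction. ∎

Choose generators $(x_\xi)_{\xi<\rho}$ of $M$, allowing repetitions. Let $M_\delta$ be generated by the $x_\xi$ with $\xi<\delta$. For limit $\delta$, call $\varphi:M_\delta\to Y$ *approximable* if, for each $a\in P_\delta$, some map $M\to Y$ agrees with $\varphi$ on $\{x_\xi:\xi\in a\}$.

The next lemma is in the spirit of Eklof and Fuchs [EF], but it needs no vanishing of Ext for the submodules $M_\delta$.

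**Lemma 5.3.** There is a club $\Gamma\subseteq\rho$ of limit ordinals such that, for $\delta\in\Gamma$, every approximable map $M_\delta\to Y$ extends to $M$.

*Proof.* Otherwise, take $E$ as in Lemma 5.2 such that each $\delta\in E$ has an approximable, non-extendable map $\varphi_\delta:M_\delta\to Y$. For $a\in P_\delta$, fix a corresponding approximation $\varphi_{\delta,a}:M\to Y$.

Define $t_\beta:M_\beta\to Y^E$ by
$$t_\beta(x)_\delta=\begin{cases}\varphi_{\delta,a(\delta,\beta)}(x)&\text{if }\delta<\beta,\\ \varphi_\delta(x)&\text{if }\delta\ge\beta.\end{cases}$$
For $\xi<\alpha<\beta$, the elements $t_\alpha(x_\xi)$ and $t_\beta(x_\xi)$ differ in finitely many coordinates. This follows from condition 2 for $\delta<\alpha$ and from condition 1 for $\alpha\le\delta<\beta$. The coordinates $\delta\geq\beta$ agree.

The $t_\beta$ therefore induce a map $M\to Y^E/Y^{(E)}$. Since $\operatorname{Ext}^1(M,Y^{(E)})=0$, it lifts to a map $(\psi_\delta)_{\delta\in E}:M\to Y^E$.

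For each $\xi$, we have $\psi_\delta(x_\xi)=\varphi_\delta(x_\xi)$ for almost all $\delta\in E$ above $\xi$. Let $b(\xi)<\rho$ bound the exceptions. If $\delta\in E$ is closed under $b$, then $\psi_\delta$ extends $\varphi_\delta$, a contradiction. ∎

We now show that $p$ splits. Given $t:M\to Y$ and $S\subseteq M$ with $|S|<\tau$, apply Lemma 5.1 to $(1-pt)(S)$ to obtain $s$. Define the *correction of $t$ on $S$* by
$$t'=t+s(1-pt).$$
Then $pt'(x)=x$ for $x\in S$, and $t'(x)=t(x)$ whenever $pt(x)=x$.

We construct compatible maps $s_\delta:M_\delta\to Y$, for $\delta\in\{0\}\cup\Gamma$, such that $ps_\delta$ is the inclusion and $s_\delta$ extends to $M$. Start with $s_0=0$. At a limit point of $\Gamma$, take the union. It is approximable, so it extends by Lemma 5.3.

For the successor step, let $\delta'$ be the next point of $\Gamma$ after $\delta$, and extend $s_\delta$ to $t:M\to Y$.

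In case (b), correct $t$ on $\{x_\xi:\xi<\delta'\}$ and restrict to $M_{\delta'}$.

In case (a), list these generators in an $\omega$-sequence and correct $t$ successively on each. The resulting maps all extend $s_\delta$ and are eventually constant on each element of $M_{\delta'}$. Their limit $s_{\delta'}$ is approximable, so it extends by Lemma 5.3.

The union of all the $s_\delta$ is a section of $p$. This proves Theorem C. ∎

## 6. Proof of Theorem D

Put $\theta=\kappa$ in the weakly compact case and $\theta=\aleph_2$ in the PFA case. Then $\theta$ is regular and uncountable, and $\kappa^{<\theta}=\kappa$. Let $\mathcal J=[\kappa]^{<\theta}$, and define
$$\Lambda=\mathbb Q[u_n,v_n:n<\omega]/(u_n^2+v_n^2-1:n<\omega),$$
$$M=\{x\in\Lambda^\kappa:\operatorname{supp}x\in\mathcal J\},\qquad R=\Lambda\cdot1+M\subseteq\Lambda^\kappa.$$
The ring $R$ and its ideal $M$ have cardinality $\kappa$. For $a\in\mathcal J$, let $e_a\in M$ be the characteristic function of $a$.

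### 6.1. The module $M$ is a strong splitter

The *rows* of a function $f:a\times\kappa\to\Lambda$ are the functions $f(\cdot,i)$. Write $f\sim g$ if $f$ and $g$ differ in only finitely many rows. Write $f|a$ for restriction to $a\times\kappa$.

**Lemma 6.1.** Suppose that functions $f_a:a\times\kappa\to\Lambda$, for $a\in\mathcal J$, satisfy $f_b|a\sim f_a$ whenever $a\subseteq b$. Then there is $f:\kappa\times\kappa\to\Lambda$ with $f|a\sim f_a$ for all $a\in\mathcal J$.

*Proof for weakly compact $\kappa$.* We use the filter property: any family of $\kappa$ subsets of $\kappa$ is decided by a $\kappa$-complete filter containing all final segments. Apply it to the sets
$$\{\beta\ge\alpha:f_\beta(\cdot,i)|\alpha=r\}\qquad(\alpha,i<\kappa,\ r\in\Lambda^\alpha)$$
and
$$\{\beta\ge\alpha:f_\beta|\alpha\text{ and }f_\alpha\text{ differ in exactly }n\text{ rows}\}\qquad(\alpha<\kappa,\ n<\omega).$$

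Since $|\Lambda^\alpha|<\kappa$, the filter selects a unique $r$ for each $(\alpha,i)$. These choices cohere and define $f$. For each $\alpha$, the filter also selects an $n$. If $f|\alpha$ differed from $f_\alpha$ in $n+1$ rows, so would $f_\beta|\alpha$ for all $\beta$ in a set of the filter, a contradiction. This suffices, because the ordinals below $\kappa$ are cofinal in $\mathcal J$.

*Proof under PFA.* Viale and Weiß [VW] proved that, for every sufficiently large regular $\chi$, there are stationarily many $\mathfrak N\prec H(\chi)$ of size $\aleph_1$, with $\omega_1\subseteq\mathfrak N$, having the following properties.

- Every countable subset of $\mathfrak N$ is contained in a countable element of $\mathfrak N$.
- If $d\subseteq Z\in\mathfrak N$ and $d\cap c\in\mathfrak N$ for every countable $c\in\mathfrak N$, then $d\cap\mathfrak N=f\cap\mathfrak N$ for some $f\in\mathfrak N$.

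Choose such a model containing $\kappa$, $\Lambda$ and the family $(f_a)$. Put $b=\mathfrak N\cap\kappa\in\mathcal J$. Each $a\in\mathcal J\cap\mathfrak N$ is a subset of $b$, and
$$B_a=\{i\in b:f_b(\cdot,i)|a\notin\mathfrak N\}$$
is finite, since $f_b|a\sim f_a\in\mathfrak N$. The sets $B_a$ increase with $a$. By the first property, $\mathcal J\cap\mathfrak N$ is countably directed. Hence $B=\bigcup_aB_a$ is finite.

Let $d:b\times b\to\Lambda$ be zero on the rows in $B$ and agree with $f_b$ elsewhere. For each $a\in\mathcal J\cap\mathfrak N$, replacing finitely many rows of $f_a$ gives $g_a\in\mathfrak N$ with $g_a\sim f_a$ and $g_a=d$ on $a\times b$.

Identify functions with their graphs. If $c\in\mathfrak N$ is countable, let $a$ be the set of first coordinates of $c\cap(\kappa\times\kappa\times\Lambda)$. Then $d\cap c=g_a\cap c\in\mathfrak N$. So there is $f\in\mathfrak N$ with $f\cap\mathfrak N=d$.

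By elementarity, $f$ is a function $\kappa\times\kappa\to\Lambda$, and $f|a=g_a\sim f_a$ for all $a\in\mathcal J\cap\mathfrak N$. By elementarity again, $f|a\sim f_a$ for all $a\in\mathcal J$. ∎

Now consider an extension $0\to M^{(\kappa)}\to X\to M\to0$. Identify $M^{(\kappa)}e_a$ with the functions $a\times\kappa\to\Lambda$ having finitely many nonzero rows. Choose $x_a\in Xe_a$ mapping to $e_a$, and define
$$f_a(\xi,\cdot)=x_ae_{\{\xi\}}-x_{\{\xi\}}\qquad(\xi\in a).$$
For $a\subseteq b$ we have $f_b|a-f_a=x_be_a-x_a\in M^{(\kappa)}e_a$, so Lemma 6.1 supplies a function $f$.

The elements $y_a=x_a+(f|a-f_a)$ map to $e_a$ and satisfy $y_be_a=y_a$ for $a\subseteq b$. Hence $m\mapsto y_am$, for any $a\in\mathcal J$ containing $\operatorname{supp}m$, is a well-defined section. Thus $M$ is a strong splitter.

### 6.2. The class $\mathcal D$

Let $L_n\subseteq\Lambda^2$ be the image of the idempotent
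$$p_n=\frac12\begin{pmatrix}1+u_n&v_n\\ v_n&1-u_n\end{pmatrix}.$$
On the real circle $u_n^2+v_n^2=1$, this defines the Möbius line bundle. For $h:\kappa\to\omega$, put
$$N_h=\{x\in M^2:x(\xi)\in L_{h(\xi)}\text{ for all }\xi<\kappa\}.$$
The matrix $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ conjugates every $p_n$ to $1-p_n$. Therefore $M^2=N_h\oplus JN_h\cong N_h^2$.

Enumerate the finite subsets of $\kappa$ as $(s_\xi)_{\xi<\kappa}$, and fix injections $b_\xi:\mathcal P(s_\xi)\to\omega$. For $Z\subseteq\kappa$, put $h_Z(\xi)=b_\xi(Z\cap s_\xi)$. Any finitely many distinct sets $Z$ give functions taking pairwise distinct values at some $\xi$.

Let $H$ consist of $\nu$ of these functions, and put $\mathcal D=\operatorname{Filt}\{N_h:h\in H\}$. Condition (2) of Theorem B holds, so $\lambda(\mathcal D)\le\nu^+$. If $\nu=\kappa$, we are done. If $\nu>\kappa$, it suffices to show that $M$ is not a summand of $\bigoplus_{h\in H}N_h$, since $M^{(\nu)}\cong N_h^{(\nu)}$ also belongs to $\mathcal D$.

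Every map $\varphi:M\to\bigoplus_{h\in H}N_h$ has only finitely many nonzero components. Otherwise, choose distinct $h_n$ and elements $m_n$ with $\varphi_{h_n}(m_n)\ne0$. The union $a$ of the supports of the $m_n$ lies in $\mathcal J$, and $\varphi(m_n)=\varphi(e_a)m_n$. So $\varphi(e_a)$ would have infinite support, which is impossible.

Thus, if $M$ were a summand, it would be a summand of a finite sum $N_{h_1}\oplus\dots\oplus N_{h_r}$ with distinct $h_k$. Choose $\xi$ at which the values $n_k=h_k(\xi)$ are distinct. Multiplying by $e_{\{\xi\}}$ shows that $\Lambda$ is a summand of $L_{n_1}\oplus\dots\oplus L_{n_r}$.

Specialize the other pairs of variables to $(1,0)$ and evaluate at real points. We obtain a nowhere vanishing section of the direct sum of the $r$ Möbius bundles pulled back from the factors of $(S^1)^r$. The top Stiefel–Whitney class of this bundle is the product of the $r$ standard generators of $H^1((S^1)^r;\mathbb Z/2)$, which is nonzero. So no such section exists. This proves Theorem D. ∎

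## 7. Trlifaj's questions

Let $\mathcal D$ be deconstructible, and let $\mu\ge|R|+\aleph_0$ be least such that $\mathcal D$ is $\mu^+$-deconstructible. Suppose that some $M\in\mathcal D$ is not a strong splitter. By [T, Lemma 2.8], $\mathcal D$ has at most one categoricity cardinal $\lambda\ge\mu+|M|$. Trlifaj asked whether such a cardinal can exist, and how it depends on $\mu$.

Theorem B answers the second question: **the cardinal must equal $\mu$**. Indeed, categoricity above $\mu$ gives $\mathcal D\subseteq\operatorname{Add}C$ for a strong splitter $C$, so all members of $\mathcal D$ are strong splitters. The first question has a positive answer.

**Proposition 7.1.** Over a suitable countable ring, there is a countable module $M$ with $\operatorname{Ext}^1(M,M)\ne0$ such that $\operatorname{Filt}\{M\}$ is categorical in $\aleph_0$ and in no uncountable cardinal.

*Proof.* Let $R$ be the path algebra over $\mathbb Q$ of the quiver $0\leftarrow1\leftarrow2\leftarrow\cdots$, with an identity adjoined. Representations of the quiver are the $R$-modules in which each element is fixed by a finite sum of distinct vertex idempotents. They are closed under transfinite extensions.

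For $n\le\omega$, let $S_n$ have $\mathbb Q$ at the vertices $m\le n$ and zero elsewhere, with identity maps between the nonzero spaces. Put $M=\bigoplus_{n\le\omega}S_n^{(\omega)}$.

Since $S_\omega=\bigcup_{n<\omega}S_n$, there is a telescope sequence
$$0\to\bigoplus_{n<\omega}S_n\to\bigoplus_{n<\omega}S_n\to S_\omega\to0.$$
It does not split, because $\operatorname{Hom}(S_\omega,S_n)=0$ for finite $n$. Thus $\operatorname{Ext}^1(M,M)\ne0$, and Theorem B excludes categoricity in uncountable cardinals.

Let $V\in\operatorname{Filt}\{M\}$ be countable and nonzero. Its structure maps are injective, so we view it as a chain of vector spaces $V_0\supseteq V_1\supseteq\cdots$. It contains a copy of $M$ whose quotient also has injective structure maps. Hence every $V_n/V_{n+1}$, and also $\bigcap_nV_n$, has dimension $\aleph_0$.

Define the height of $v\in V_0$ to be $\sup\{n:v\in V_n\}\le\omega$. If $W\subseteq V_0$ is finite-dimensional, each coset $v+W$ contains an element of maximal height, because the decreasing sequence of affine spaces $(v+W)\cap V_n$ stabilizes.

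Exhaust $V_0$ by a flag $(W_m)$ with $\dim W_m=m$. Choose $b_m\in W_{m+1}\setminus W_m$ of maximal height in its coset modulo $W_m$. By maximality and induction, the height of a linear combination of the $b_m$ is the minimum of the heights of its nonzero terms.

Hence $V\cong\bigoplus_mS_{\operatorname{height}(b_m)}$. By the dimensions computed above, each $S_n$, $n\le\omega$, occurs $\aleph_0$ times. Therefore $V\cong M$. ∎
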